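\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\offset}{\mathcal{O}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\thick}{th}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Thick summands for every ordering]{Thick Summands of Random Bifiltrations\\ for Every Ordering of the Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

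\begin{document}

\begin{abstract}
Alonso, Kerber and Skraba proved, for three specific kinds of filter function, that the sublevel \v{C}ech and Rips bifiltrations of a large Poisson sample are unlikely to have interval-decomposable homology. We show that in positive degree the function is irrelevant. Fix $m$ and draw $n$ points from any density on $\R^d$, $d\ge2$. With probability $1-e^{-\Omega(n)}$, \emph{every} injective function on the sample yields $\Omega(n)$ indecomposable summands that reach pointwise dimension at least $m$. This holds for \v{C}ech complexes in degrees $1,\dots,d-1$ and for Rips complexes in all positive degrees, and it fails in all other degrees. We also show that the obstruction survives approximation up to the optimal scale $(\log n/n)^{1/d}$.
\end{abstract}

\maketitle

\section{Introduction}

\runin{Motivation.}
A point cloud $X\subset\R^d$ and a function $\gamma\colon X\to\R$ give rise to the sublevel \v{C}ech and Rips bifiltrations. Their homology is easiest to interpret, and to compute with, when it is a direct sum of intervals. Alonso, Kerber and Skraba~\cite{AKS} proved that this is unlikely for a large Poisson sample, in degrees $k\le d-1$, if $\gamma$ has independent uniform values, is a fixed Morse function, or is the ball-kernel density estimate with bandwidth $(\log n/n)^{1/d}$. They locate a small pattern in the sample and check, in each of the three cases, that $\gamma$ has a chance of ordering it in the required way. They ask about other kernels, random fields and other point processes, and about the effect of approximating the module.

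In practice $\gamma$ is chosen by the analyst, often after looking at the data. Can a good choice avoid the non-intervals?

\runin{Contribution.}
We show that in positive degree it cannot, unless $\gamma$ has many ties. Some restriction on ties is necessary, since a constant function gives a one-parameter module.

Call the largest pointwise dimension of an indecomposable its \emph{thickness}, so that intervals have thickness $1$. Let $X_n$ be a binomial or Poisson sample of size $n$ from a distribution that is not singular with respect to Lebesgue measure. Our main result, Theorem~\ref{thm:main}, states that for each $m$ the following holds with probability $1-e^{-\Omega(n)}$:
\begin{quote}
\emph{for every injective $\gamma\colon X_n\to\R$, the degree-$k$ module has $\Omega(n)$ indecomposable summands of thickness at least $m$.}
\end{quote}
Here $1\le k\le d-1$ for \v{C}ech complexes, while for Rips complexes every $k\ge1$ is allowed, already in the plane. Samples from submanifolds are covered too. If the density is bounded above and away from zero on some ball and $1\le k\le d-1$, then with high probability every injective $\gamma$ produces a summand of thickness $\Omega(\log n/\log\log n)$. In comparison, \cite{AKS} gives a summand of thickness at least $2$ for the three kinds of function above.

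The range of degrees is exact. \v{C}ech homology vanishes for $k\ge d$, and in degree $0$ every point set has an ordering with an interval-decomposable module. Such an ordering has to be adapted to the sample: no measurable function with null level sets that is fixed in advance is likely to work (Section~\ref{sec:zero}).

The method also answers several questions from~\cite{AKS}. For a smooth non-constant $\gamma$, the interleaving distance to the interval-decomposable modules is $\Omega((\log n/n)^{1/d})$, and this order is optimal (Theorem~\ref{thm:approx}). We further cover all non-constant monotone radial kernels, stationary determinantal processes, and the multicover bifiltration in positive degrees.

The new ingredient is a family of point patterns that we call \emph{traps}. In a trap, inserting the last point creates a thick summand, \emph{whichever point is last}. Once traps are available, the probabilistic part is routine.

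\runin{Related work.}
The closest work is~\cite{AKS}. From it we take the strategy of finding isolated copies of a pattern, which is standard in stochastic topology~\cite{Kahle}, and the idea of comparing a pattern before and after its last point arrives. The patterns in~\cite{AKS} need one specified point to come last.

Buchet and Escolar~\cite{BE} construct arbitrarily thick indecomposables on grids with two rows and realize them geometrically. Jacquard, Nanda and Tillmann~\cite{JNT} show that non-intervals on two rows require nested bars, and our traps are built around long chains of nested bars. Our Rips traps draw on two known sources of homology in Rips complexes: tight clusters at nearly critical distance, as in Goff~\cite{Goff}, and the even-dimensional spheres that come from periodic orbits of cyclic graphs~\cite{AAR}. In degree $0$, criteria for interval summands are due to Cai, Kim, M\'emoli and Wang~\cite{CKMW} and to Alonso and Kerber~\cite{AK}. Bauer and Scoccola~\cite{BS} prove that nearly indecomposable modules are generic, in a topological sense that involves no sampling model.

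\section{Isolated copies in random samples}

Let $\mu$ be a Borel probability measure on $\R^d$, $d\ge2$. The sample $X_n$ is either \emph{binomial}, that is, $n$ independent points with law $\mu$, or the \emph{Poisson} process with intensity $n\mu$. ``With high probability'' means with probability tending to $1$. A Poisson sample has exactly $n$ points with probability at least $1/(e\sqrt n)$. So a failure probability grows by a factor of at most $e\sqrt n$ when we pass from the Poisson to the binomial sample.

We say that $\mu$ \emph{has an $\ell$-dimensional part} if it is not singular with respect to the volume measure of some $\ell$-dimensional $C^1$ submanifold of $\R^d$. Every measure with a density has a $d$-dimensional part. We call $\mu$ \emph{regular} if, on some open ball $U$, it has a density bounded between two positive constants.

A \emph{pattern} is a finite Euclidean set $S$ with at least two points and diameter at most $1$. The tolerance $\eps>0$ is always at most a quarter of the smallest distance in $S$. A subset $S'$ of a finite set $X$ is an \emph{isolated $(\rho,\eps)$-copy} of $S$ if it arises from an isometric image of $\rho S$ by moving each point by at most $\eps\rho$, and its distance to $X\setminus S'$ exceeds $4\rho$.

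Translate $S\subset\R^\ell$ so that $0\in S$. A point $x\in\R^d$ and a linear isometry $\iota\colon\R^\ell\to\R^d$ determine a \emph{cell} $B=B(x,6\rho)$ with disjoint \emph{sites} $B_a=B(x+\rho\,\iota(a),\eps\rho)$, $a\in S$. The cell is \emph{successful} if it contains exactly one sample point in each site and no others. It then holds an isolated copy of $S$. For the Poisson sample, disjoint cells succeed independently, each with probability
\begin{equation}\label{eq:cell}
e^{-n\mu(B)}\prod_{a\in S}n\mu(B_a).
\end{equation}

\begin{theorem}\label{thm:copies}
Let $\mu$ have an $\ell$-dimensional part, and fix a pattern $S\subset\R^\ell$ and a tolerance $\eps$. There is $c>0$ such that, for large $n$ and with probability at least $1-e^{-cn}$, the sample $X_n$ contains at least $cn$ disjoint isolated $(n^{-1/\ell},\eps)$-copies of $S$.
\end{theorem}

\begin{proof}
Shrinking the submanifold, we may assume that its volume measure $\lambda$ is finite. Let $f$ be the density of the part of $\mu$ that is absolutely continuous with respect to $\lambda$. The Lebesgue--Besicovitch differentiation theorem \cite[\S\S1.6--1.7]{EG} gives $|\mu-f(x)\lambda|(B(x,\rho))=o(\rho^\ell)$ as $\rho\to0$, for $\lambda$-almost every $x$. Such points with $0<f(x)<\infty$ form a set of positive $\mu$-measure. At each of them, let $\iota$ map onto the tangent space. Then $\lambda(B_a)/\rho^\ell$ has a positive limit, so there is an integer $j$ with
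\[
\mu(B_a)\ge\rho^\ell/j\quad\text{for all }a\in S,\qquad \mu(B(x,13\rho))\le j\rho^\ell,
\]
whenever $\rho<1/j$. One value of $j$ works on a set $E$ of positive outer measure $\mu^*(E)$.

Put $\rho=n^{-1/\ell}$. A maximal $13\rho$-separated subset of $E$ has at least $n\mu^*(E)/j$ points, and the cells around them are disjoint. By~\eqref{eq:cell}, each succeeds with probability at least $e^{-j}j^{-|S|}$. Chernoff's bound proves the Poisson case, and the binomial case follows.
\end{proof}

For regular measures we need a bound in which the pattern and the scale may depend on $n$.

\begin{lemma}\label{lem:onecopy}
Let $\mu$ be regular on $U$. There are $c,C>0$ such that, for all patterns $S\subset\R^d$, tolerances $\eps$ and scales $\rho\le c$, the sample contains an isolated $(\rho,\eps)$-copy of $S$, except with probability at most
\[
e\sqrt n\,\exp\Bigl(-c\rho^{-d}\,e^{-Cn\rho^d}\,(cn\rho^d\eps^d)^{|S|}\Bigr).
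\]
The copy can be taken inside $U$ and to be a perturbed translate of $\rho S$.
\end{lemma}

\begin{proof}
Pack $c\rho^{-d}$ disjoint cells with $\iota=\mathrm{id}$ into $U$ and apply~\eqref{eq:cell}.
\end{proof}

\section{Thick summands of persistence modules}

\runin{Thickness.}
A \emph{module} over a poset $P$ is a functor from $P$ to finite-dimensional vector spaces over a fixed, arbitrary field. Every module is a direct sum of indecomposables with local endomorphism rings~\cite{BCB}, and by Azumaya's theorem the summands are unique up to isomorphism. The \emph{thickness} $\thick(M)$ is the supremum of $\dim A_p$ over all indecomposable summands $A$ of $M$ and all $p\in P$. An interval-decomposable module has thickness at most $1$.

\begin{lemma}\label{lem:restrict}
If $\iota\colon Q\to P$ preserves order and $L$ is a summand of $M\circ\iota$, then $\thick(M)\ge\thick(L)$.
\end{lemma}

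\begin{proof}
By uniqueness, every indecomposable summand of $L$ is isomorphic to a summand of $A\circ\iota$ for some indecomposable summand $A$ of $M$.
\end{proof}

A subspace of $M_p$ is \emph{invariant} if every endomorphism of $M$ maps it into itself. Kernels and images of structure maps are invariant. So are intersections of invariant subspaces, and their images under structure maps.

\begin{lemma}\label{lem:chain}
Let $z_1,\dots,z_m\in M_p$ be linearly independent vectors, each spanning an invariant line. Suppose that an invariant subspace $W$ contains every difference $z_j-z_{j+1}$ but no $z_j$. Then $\thick(M)\ge m$.
\end{lemma}

\begin{proof}
Decompose $M$ into indecomposables. The projection $\pi$ onto a summand satisfies $\pi z_j\in\{0,z_j\}$ for all $j$. Choose the summand with $\pi z_1=z_1$. If $\pi z_j=z_j$ and $\pi z_{j+1}=0$, then $z_j=\pi(z_j-z_{j+1})\in W$, a contradiction. So this summand contains all the $z_j$.
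\end{proof}

\runin{Bifiltrations.}
The letter $F$ stands for $\cech$ (\v{C}ech) or $\rips$ (Rips). For a nonempty finite set $\sigma$, let $\rad\sigma$ be the radius of its smallest enclosing ball if $F=\cech$, and half its diameter if $F=\rips$. This number does not depend on the ambient dimension, and it changes by at most $\eps$ if each point moves by at most $\eps$. Put $F_r(X)=\{\sigma\subseteq X:\rad\sigma\le r\}$ and, for $\gamma\colon X\to\R$,
\[
F(\gamma)_{r,s}=F_r(\{x\in X:\gamma(x)\le s\}),\qquad (r,s)\in\R_+\times\R .
\]
By the nerve theorem~\cite{BKRR}, the homology of $\cech_r(X)$ is naturally isomorphic to that of the offset $\offset_r(X)$, the union of the closed $r$-balls around $X$.

For $v\in\R_+^2$, modules $M$ and $M'$ over $\R_+\times\R$ are \emph{$v$-interleaved} if there are natural maps $M_p\to M'_{p+v}$ and $M'_p\to M_{p+v}$ whose composites are the structure maps. The \emph{interleaving distance} is the infimum of the $\delta$ for which they are $(\delta,\delta)$-interleaved.

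\runin{Traps.}
For $x\in S$ and $P\subset\R_+$, the \emph{ladder} of $x$ is the module over $P\times\{0<1\}$ with lower row $H_k(F_r(S\setminus\{x\}))$ and upper row $H_k(F_r(S))$.

\begin{definition}
A pattern $S$ is an \emph{$(m,\eta)$-trap} for $(F,k)$ if there is a finite set $P\subset(0,1]$ such that:
\begin{enumerate}[label=(T\arabic*)]
\item the ladder of \emph{every} $x\in S$ has thickness at least $m$;
\item distinct points of $S$ are at least $\eta$ apart, and $|\rad\sigma-r|\ge\eta$ for all nonempty $\sigma\subseteq S$ and all $r\in P$.
\end{enumerate}
\end{definition}

We will use the following observation twice. Let $x,x'$ realize the diameter of an $(m,\eta)$-trap, and let $e$ be the unit vector from $x'$ to $x$. Expanding $|p-x'|^2\le|x-x'|^2$ gives
\begin{equation}\label{eq:exposed}
\langle x-p,e\rangle\ge\frac{|x-p|^2}{2|x-x'|}\ge\frac{\eta^2}{2}\qquad\text{for all }p\in S\setminus\{x\}.
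\end{equation}

\begin{proposition}\label{prop:trap}
Let $k\ge1$, let $S$ be an $(m,\eta)$-trap for $(F,k)$, and let $\eps\le\eta/4$. Suppose that $X$ contains disjoint isolated $(\rho,\eps)$-copies $S_1,\dots,S_j$ of $S$, and that $\gamma\colon X\to\R$ has a unique maximum point on each of them. Put $M=H_k(F(\gamma))$.
\begin{enumerate}
\item $M$ has at least $j$ indecomposable summands of thickness at least $m$.
\item Suppose that the two largest values of $\gamma$ on $S_1$ differ by more than $2\delta'$, and let $\delta\le\eta\rho/2$. Then every module $M'$ that is $(\delta,\delta')$-interleaved with $M$ has thickness at least $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M_i=H_k(F(\gamma|_{S_i}))$. For $r\le2\rho$ no edge leaves $S_i$, so in this range $M=M_0\oplus M_1\oplus\dots\oplus M_j$, where $M_0$ comes from the remaining points. For $r\ge2\rho$, the complex $F(\gamma|_{S_i})_{r,s}$ is empty or a full simplex, so $M_i$ vanishes. Setting $M_0=M$ for $r\ge2\rho$ therefore extends the splitting to all parameters.

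Let $s_0<s_1$ be the two largest values of $\gamma$ on $S_1$, and let $x\in S$ correspond to the maximum. Put $v=(\delta,\delta')$ and $\iota(r,i)=(\rho r,s_i+\delta')$ for $(r,i)\in P\times\{0,1\}$. By (T2), the bifiltration of $S_1$ is constant between $\iota(r,i)-v$ and $\iota(r,i)+v$. It equals $F_r(S\setminus\{x\})$ there if $i=0$, and $F_r(S)$ if $i=1$. Hence the natural maps
\[
(M_1)_{\iota(r,i)-v}\to M'_{\iota(r,i)}\to (M_1)_{\iota(r,i)+v}
\]
compose to an isomorphism, and the ladder of $x$ is a summand of $M'\circ\iota$. Lemma~\ref{lem:restrict} gives (ii). The same argument with $v=0$ shows that $\thick(M_i)\ge m$ for each $i\ge1$, which gives (i).
\end{proof}

\section{Thick summands for every function}

\begin{theorem}\label{thm:main}
Let $\mu$ have an $\ell$-dimensional part, $\ell\ge2$. Let $F=\cech$ and $1\le k\le\ell-1$, or let $F=\rips$ and $k\ge1$.
\begin{enumerate}
\item For every $m\ge2$ there is $c>0$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. For every injective $\gamma\colon X_n\to\R$, the module $H_k(F(\gamma))$ has at least $cn$ indecomposable summands of thickness at least $m$. In particular, it is not interval decomposable.
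\item If $\mu$ is regular, there is $c>0$ such that, with high probability, every injective $\gamma\colon X_n\to\R$ satisfies
\[
\thick H_k(F(\gamma))\ge
\begin{cases}
c\,\log n/\log\log n&\text{if }k\le d-1,\\
c\,\log\log n&\text{if }F=\rips\text{ and }k\ge d.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For Poisson samples the exponent in (i) has the optimal order, as the sample is empty with probability $e^{-n}$. The theorem reduces to the following deterministic statement, whose implied constants depend only on $k$.

\begin{theorem}\label{thm:traps}
Let $k\ge1$ and $m\ge2$.
\begin{enumerate}
\item For $F\in\{\cech,\rips\}$, there is an $(m,m^{-O(1)})$-trap for $(F,k)$ with $O(m)$ points in $\R^{k+1}$.
\item There is an $(m,2^{-O(m)})$-trap for $(\rips,k)$ with $O(4^m)$ points in $\R^2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), apply Theorem~\ref{thm:copies} to an $(m,\eta)$-trap with $\eps=\eta/4$. The resulting event does not involve $\gamma$, and on it Proposition~\ref{prop:trap} applies to every injective $\gamma$.

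For (ii), apply Lemma~\ref{lem:onecopy} with $\rho=n^{-1/d}$. It suffices that $(c\eps^d)^{|S|}\ge n^{-1/2}$. The left side is $e^{-O(m\log m)}$ for the traps of Theorem~\ref{thm:traps}(i) and $e^{-O(m4^m)}$ for those of Theorem~\ref{thm:traps}(ii). So $m$ can be as large as claimed.
\end{proof}

The next two subsections prove Theorem~\ref{thm:traps}.

\subsection{Offset bifiltrations}

We start in the plane, where one construction serves both complexes. It consists of a row of holes surrounded by a moat; see Figure~\ref{fig:moat}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.075]
\filldraw[fill=gray!15,thick] (-6,24)--(54,24)--(64,14)--(63,0)--(64,-14)--(54,-24)--(-6,-24)--(-16,-14)--(-15,0)--(-16,14)--cycle;
\filldraw[fill=white,thick] (0,-8) rectangle (48,8);
\foreach \x in {12,24,36} {\draw[thick] (\x,-8)--(\x,8);}
\foreach \s in {1,-1} {
  \foreach \x in {0,12,24,36,48} {
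    \draw[dashed] (\x-6,24*\s)--(\x,8*\s)--(\x+6,24*\s);
    \fill (\x,8*\s) circle (0.9);}
  \foreach \x in {-6,6,18,30,42,54} {\fill (\x,24*\s) circle (0.9);}
  \draw[dashed] (-16,14*\s)--(0,8*\s)--(-15,0);
  \draw[dashed] (64,14*\s)--(48,8*\s)--(63,0);
  \fill (-16,14*\s) circle (0.9); \fill (64,14*\s) circle (0.9);}
\fill (-15,0) circle (0.9); \fill (63,0) circle (0.9);
\foreach \t in {1,2,3,4} {\node at (12*\t-6,0) {$q_{\t}$};}
\node at (64,22) {$z$};
\end{tikzpicture}
\caption{The trap of Lemma~\ref{lem:moat} for $N=4$. As the radius grows, the holes close from left to right, then the shaded moat fills, and then the holes fill from right to left.}\label{fig:moat}
\end{figure}

\begin{lemma}\label{lem:moat}
For $F\in\{\cech,\rips\}$, there is an $(m,\Omega(m^{-6}))$-trap for $(F,1)$ with $8m+12$ points in $\R^2$.
\end{lemma}

\begin{proof}
We use two standard facts. A planar set of diameter $D$ lies in a disk of radius $D/\sqrt3$ (Jung's theorem). If a set lies in a disk of radius $r$, then the $r$-balls around its points cover its convex hull.

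\emph{The points.} Put $N=2m$ and $\theta=10^{-4}N^{-2}$, and let $b_t=8+\theta t$ and $f_t=10-\theta t$ for $0\le t\le N+1$. The \emph{inner} points are $(y_t,\pm b_t)$ for $0\le t\le N$, where $y_0=0$ and
\[
y_t-y_{t-1}=
\begin{cases}
\sqrt{f_t^2-b_{t-1}^2}+\sqrt{f_t^2-b_t^2}&\text{if }F=\cech,\\[2pt]
\sqrt{4f_t^2-(b_{t-1}+b_t)^2}&\text{if }F=\rips.
\end{cases}
\]
These differences lie in $[12-12\theta t,12]$, so the inner points are within $1/100$ of $(12t,\pm8)$. The two points with index $t$ form \emph{rung} $t$. Rungs $t-1$ and $t$ span a trapezoid $Q_t$, and $y_t$ is chosen so that its vertex set has $\rad=f_t$. We call the two other sides of $Q_t$ \emph{rails}. The \emph{outer} points are
\begin{gather*}
(12t+6,\pm24)\quad\text{for }-1\le t\le N,\\
(-16,\pm14),\quad(-15,0),\quad(12N+16,\pm14),\quad(12N+15,0).
\end{gather*}
They form a polygon around the inner points. Let $S$ be the set of all these points. Its distances are as follows.
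\begin{itemize}
\item Rails and sides of the outer polygon have length in $[11.9,14.2]$.
\item Rung $t$ has length $2b_t\in[16,16.1]$.
\item The dashed edges of Figure~\ref{fig:moat} have length within $1/100$ of $17$ or $\sqrt{292}$, hence in $[16.9,17.1]$.
\item Diagonals of trapezoids are longer than $19.9$, and all other distances exceed $23.9$.
\end{itemize}
The dashed edges triangulate the moat between the outer polygon and $\bigcup_tQ_t$. Each of these triangles has $\rad\le17.1/\sqrt3<9.9$.

Let $P$ consist of radii $r_j\in(b_j,b_{j+1})$ and $r'_j\in(f_{j+1},f_j)$ for $0\le j\le N$. The function $\rad$ takes $O(N^3)$ values on subsets of $S$, so we can choose these radii at distance $\Omega(\theta N^{-3})$ from all of them. Dividing by the diameter of $S$ then gives (T2). We check (T1) before rescaling.

\emph{Invariant lines.} The complex $F_{r_j}(S)$ is the graph formed by the outer polygon, the rails, and the rungs $0,\dots,j$. Let $z$ and $q_t$ be the counterclockwise boundaries of the outer polygon and of $Q_t$. Then $V=H_1(F_{r_N}(S))$ has the basis $z,q_1,\dots,q_N$, and the image of $H_1(F_{r_j}(S))$ in $V$ is $B_j=\langle z,q_1,\dots,q_j\rangle$.

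Let $D_j$ be the kernel of $V\to H_1(F_{r'_j}(S))$. At radius $r'_j$ the moat and $Q_{j+1},\dots,Q_N$ are filled, so $D_j$ contains
\[
z_j=z-q_1-\dots-q_j .
\]
For $t\le j$, some interior point of $Q_t$ lies in the convex hull of no simplex of $F_{r'_j}(S)$. If $F=\cech$, take the circumcenter, whose distance to $S$ is $f_t>r'_j$. If $F=\rips$, no edge meets the interior of $Q_t$. A triangle covering an interior point would therefore cover all of $Q_t$ and have diameter at least $2f_t>2r'_j$.

The winding number around this point is thus a linear form on $V$ that vanishes on $D_j$. It equals $1$ on $z$ and $q_t$, and $0$ on the other basis vectors. Hence $B_j\cap D_j=\langle z_j\rangle$. So $z_0,\dots,z_N$ span invariant lines in every ladder, and they are linearly independent.

\emph{Removing a point.} Fix $x\in S$, and let $W$ be the image in $V$ of the kernel of
\[
H_1(F_{r_N}(S\setminus\{x\}))\to H_1(F_{r'_0}(S\setminus\{x\})).
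\]
This subspace is invariant, and it contains $q_t=z_{t-1}-z_t$ whenever $x\notin Q_t$. We claim that the coefficient of $z$ vanishes on $W$, so that $W$ contains no $z_j$.

If $x$ is an outer point, this holds for every cycle that avoids $x$. Suppose that $x$ lies on rung $u$. A cycle that avoids $x$ uses no rail at $x$, so it does not involve $q_u$ or $q_{u+1}$. Its winding number around $x$ is therefore its coefficient of $z$. The other points of $S$ are at distance at least $11.9>20/\sqrt3$ from $x$, so no simplex of $F_{r'_0}(S\setminus\{x\})$ covers $x$. Hence the winding number vanishes on $W$, as claimed.

For an outer point, Lemma~\ref{lem:chain} now applies to $z_0,\dots,z_N$. For a point on rung $u$, it applies to $z_0,\dots,z_{u-1}$ and to $z_{u+1},\dots,z_N$, and one of these lists has at least $m$ members.
\end{proof}

To raise the degree, we bend a trap onto a large sphere and add the center of the sphere. The new point might come last, so it must belong to a trap as well. We achieve this with four copies, each of which supplies the center for the previous one.

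\begin{lemma}\label{lem:suspend}
Let $k\ge1$. If $S\subset\R^{k+1}$ is an $(m,\eta)$-trap for $(\cech,k)$, then there is an $(m,\eta^6/160000)$-trap for $(\cech,k+1)$ with $4|S|$ points in $\R^{k+2}$.
\end{lemma}

\begin{proof}
Put $R=100/\eta^2$. By~\eqref{eq:exposed}, we can place $S$ in the hyperplane $\{x_1=0\}$ of $\R^{k+2}$ so that $o_0=0$ belongs to $S$ and all other points have $x_2\le-\eta^2/2=-50/R$. Move each $p\in S$ in the $x_1$-direction by $R-\sqrt{R^2-|p|^2}\le1/R$. The resulting set $Y_0$ contains $o_0$ and lies on the sphere of radius $R$ around $o_1=(R,0,\dots,0)$. It has the same \v{C}ech complexes as $S$ at the radii in $P$.

Let $T(x_1,x_2,y)=(R-x_2,x_1,y)$, a rotation of order four. Put $Y_i=T^iY_0$ and $o_i=T^io_0$ for $i\in\mathbb Z/4$, and let $Y=\bigcup_iY_i$. Finally, let $\phi(t)=R^2/(2\sqrt{R^2-t^2})$.

We have $2\phi(2)\le R+4/R$. Comparing first coordinates shows that $Y_1\setminus\{o_1\}$ is at distance at least $R+49/R$ from $Y_0$. The set $Y_2$ is at distance at least $\sqrt2R-4$ from $Y_0$. So every subset of $Y$ with $\rad\le\phi(2)$ lies in some $Y_i\cup\{o_{i+1}\}$. Next we claim that
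\begin{equation}\label{eq:cone}
\rad(\sigma\cup\{o_{i+1}\})=\phi(\rad\sigma)\qquad\text{for nonempty }\sigma\subseteq Y_i.
\end{equation}
Recall that an enclosing ball is smallest exactly when its center is a convex combination of enclosed points on its boundary. Take $o_{i+1}$ as the origin, and let $c=\sum_p\lambda_pp$ be such a combination for $\sigma$. Then $R^2=\sum_p\lambda_p|p|^2=|c|^2+(\rad\sigma)^2$. It follows that $\langle p,c\rangle\ge|c|^2$ for all $p\in\sigma$, with equality if $\lambda_p>0$. The point $c'=R^2c/(2|c|^2)$ lies on the segment from $0$ to $c$. It satisfies $|p-c'|\le|c'|$ for all $p\in\sigma$, again with equality if $\lambda_p>0$. So $c'$ is the center for $\sigma\cup\{0\}$, and $|c'|=\phi(\rad\sigma)$. This proves~\eqref{eq:cone}.

Let $A\subseteq Y$ and $t\in P$, and let $\Delta$ be the disjoint union of the full simplices on the sets $A\cap Y_i$. The simplices of $\cech_{\phi(t)}(A)$ outside $\Delta$ are the sets $\sigma\cup\{o_{i+1}\}$ with $o_{i+1}\in A$ and $\sigma\in\cech_t(A\cap Y_i)$. Since $\Delta$ has no homology in positive degrees,
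\[
H_{k+1}(\cech_{\phi(t)}(A))\cong H_{k+1}(\cech_{\phi(t)}(A),\Delta)\cong\bigoplus_{i\,:\,o_{i+1}\in A}H_k(\cech_t(A\cap Y_i)),
\]
naturally in $A$ and $t$. For $y\in Y_i$, the $i$th term exhibits a ladder of $S$ as a summand of the ladder of $y$ over $\phi(P)$. This proves (T1).

For (T2), note that $|\phi(t)-\phi(t')|\ge|t^2-t'^2|/(4R)$. For $t\in P$ and nonempty $\sigma\subseteq Y_i$, we have $\eta\le t\le1$ and $|t-\rad\sigma|\ge\eta/2$. So $\phi(t)$ differs by at least $\eta^2/(8R)$ from the values in~\eqref{eq:cone}. It also does so from the other values of $\rad$ on $Y$, which are at most $2$ or exceed $\phi(2)$. Scaling by $1/(2R)$ completes the proof.
\end{proof}

Lemma~\ref{lem:moat} and $k-1$ applications of Lemma~\ref{lem:suspend} prove Theorem~\ref{thm:traps}(i) for $F=\cech$.

\subsection{Rips bifiltrations}

We first define an abstract filtration of flag complexes and then realize it by points.

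Consider the path with nodes $0,\dots,N$, in which edge $t$ joins $t-1$ to $t$. Let $T$ be a binary search tree on the set of edges $\{1,\dots,N\}$, with the root at depth $1$. An edge $t$ and its descendants form a subpath $I_t$. Of two consecutive edges, one is an ancestor of the other.

List the edges as $e_1,\dots,e_N$ with parents before children. For $j\ge2$, one end of $I_{e_j}$ is also an end of the parent's subpath. The other end $u_j$ lies on the parent edge. The nodes $u_2,\dots,u_N$ are $1,\dots,N-1$ in some order. Give the nodes and edges the entry times
\[
b_0=b_N=1,\qquad b_{u_j}=j,\qquad f_{e_j}=4N-j .
\]
For integers $1\le\tau\le4N-2$, let $G_\tau$ consist of the nodes $u$ with $b_u\le\tau$ and the edges $t$ with $f_t\le\tau$. The root edge $e_1$ never enters. Define
\[
\beta(v)=\sum_{t=1}^v(f_t-b_{t-1}),\qquad\alpha(u)=b_u-\beta(u).
\]
These numbers are at most $4N^2$ in absolute value. The sum $\alpha(u)+\beta(v)$ equals $b_u$ if $v=u$, and $f_v$ if $v=u+1$. As $f_t-b_{t-1}\ge2N$, it is negative if $v<u$ and at least $5N$ if $v\ge u+2$.

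Let $Z^k_\tau(T)$ be the flag complex on the vertices $p_{i,u}$, with \emph{color} $0\le i\le k$ and $0\le u\le N$, whose only non-edges are
\begin{enumerate}[label=(R\arabic*)]
\item $\{p_{i,u},p_{i+1,v}\}$ with $0\le i<k$ and $v>u$, and
\item $\{p_{k,u},p_{0,v}\}$ with $\alpha(u)+\beta(v)>\tau$.
\end{enumerate}
Ladders of this filtration are defined as before, by deleting a vertex.

\begin{lemma}\label{lem:flag}
We have $H_k(Z^k_\tau(T))\cong\tilde H_0(G_\tau)$, naturally in $\tau$. If the node $u$ lies on an edge of depth at least $2m$, then the degree-$k$ ladder of each vertex $p_{i,u}$ has thickness at least $m$.
\end{lemma}

\begin{proof}
Let $Z$ be $Z^k_\tau(T)$ with at most one vertex deleted, and read colors modulo $k+1$. Let $J$ be a nonempty proper set of colors. Choose $h,h'\in J$ with $h-1\notin J$ and $h'+1\notin J$. Since $b_0=b_N=1$, both $p_{h,N}$ and $p_{h',0}$ are adjacent to all other vertices with colors in $J$. At least one of the two is in $Z$, so the subcomplex of $Z$ with colors in $J$ is a cone.

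Let $L\subset Z$ consist of the simplices that miss a color. The color map $L\to\partial\Delta^k$ has a contractible preimage over each closed face, so it is a homology isomorphism by Mayer--Vietoris. By the exact sequence of the pair, $H_k(Z)$ is the kernel of $H_k(Z,L)\to H_k(\Delta^k,\partial\Delta^k)$.

The chain complex of $(Z,L)$ starts in degree $k$, with the simplices that have one vertex of each color. The relative boundary of a $(k+1)$-simplex outside $L$ is a difference of two such simplices. Let $\Gamma$ be the graph on these $k$-simplices in which two are adjacent if they differ in one vertex. We obtain a natural isomorphism $H_k(Z)\cong\tilde H_0(\Gamma)$.

Write a vertex of $\Gamma$ as its tuple of second indices. By (R1) and (R2), it is either $(v,\dots,v)$ for a node $v$ of $G_\tau$, or $(t,\dots,t,t-1,\dots,t-1)$ for an edge $t$ of $G_\tau$. So if no vertex is deleted, $\Gamma$ is $G_\tau$ with each edge cut into $k+1$ pieces. This proves the first claim. Deleting $p_{i,u}$ removes the node $u$, and otherwise only subdivision vertices on the edges at $u$.

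The space $V=\tilde H_0(G_N)$ has the basis $q_t=[t]-[t-1]$. A second basis is $z_t=\sum_{t'\in I_t}q_{t'}$, the difference of the two ends of $I_t$. The image in $V$ from time $j\le N$ is $\langle z_{e_1},\dots,z_{e_j}\rangle$. For $j\ge2$, the kernel of the map to time $4N-j$ is $\langle q_{e_j},\dots,q_{e_N}\rangle=\langle z_{e_j},\dots,z_{e_N}\rangle$. Hence each $z_t$ spans an invariant line.

Let $W$ be the image in $V$ of the kernel of the lower row from time $N$ to time $4N-2$. By the description of $\Gamma$,
\[
W=\langle\, q_t : t\notin\{u,u+1,e_1\}\,\rangle .
\]
Let $a_1$ be the deepest edge at $u$, and let $a_2,a_3,\dots$ be its successive ancestors. These include the root and the other edge at $u$, if there is one. None of $a_1,\dots,a_{2m-1}$ is the root. Each $z_{a_j}$ involves $q_{a_1}$, so it is not in $W$. Among the edges $a_1,a_2,\dots$, the difference $z_{a_{j+1}}-z_{a_j}$ involves only $a_{j+1}$. So it lies in $W$ for all $j\le2m-2$ with at most one exception. Lemma~\ref{lem:chain} therefore applies to some $m$ consecutive members of $z_{a_1},\dots,z_{a_{2m-1}}$.
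\end{proof}

If $T$ is a chain, the lemma covers half of the vertices at linear cost. To cover all of them, we let each point serve in two complexes whose chains run in opposite directions.

\begin{proof}[Proof of Theorem~\ref{thm:traps}(i) for $F=\rips$]
By Lemma~\ref{lem:moat} we may assume $k\ge2$. Let $N=4m$. Let $T^+$ and $T^-$ be the trees in which edge $t$ has depth $t$ and $N+1-t$, respectively, and let $\alpha^\pm,\beta^\pm$ be their functions. Every node lies on an edge of depth at least $2m$ in one of the two trees.

Put $\Lambda=20N^2$. For colors $i\ne j$, define functions $a_{ij}$ and $\lambda_i$ on the nodes by
\begin{gather*}
a_{k0}\pm\lambda_k=\alpha^\pm,\qquad a_{0k}\pm\lambda_0=\beta^\pm,\\
a_{i,i+1}(u)=-2\Lambda u,\qquad a_{i+1,i}(u)=2\Lambda u-\Lambda\qquad(0\le i<k),
\end{gather*}
and by $a_{ij}=-\Lambda$ and $\lambda_i=0$ in all remaining cases. Note that $|\lambda_i|\le4N^2$.

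Index the coordinates of $\R^{k+1}$ by the colors. Let $\theta=c_kN^{-6}$ for a small constant $c_k>0$. An edge of the cube $[-1,1]^{k+1}$ in direction $i$ is given by signs $s_j$, $j\ne i$. Near its midpoint place a cluster of $N+1$ points of color $i$, where point $u$ has the coordinates
\[
x_j=s_j\bigl(1+\theta a_{ij}(u)\bigr)\quad(j\ne i),\qquad x_i=-\theta\lambda_i(u)\prod_{j\ne i}s_j .
\]
Suppose that two cube edges in directions $i$ and $j$ meet at a corner whose coordinates have product $\pm1$. Then the squared distance between point $u$ of the first and point $v$ of the second is
\[
2+2\theta\Bigl[a_{ij}(u)+a_{ji}(v)\pm\bigl(\lambda_i(u)+\lambda_j(v)\bigr)\Bigr]+O(\theta^2N^6),
\]
and the error is below $\theta/2$. For $(i,j)=(k,0)$ the bracket is the integer $\alpha^\pm(u)+\beta^\pm(v)$. For $j=i+1$ it is negative if $v\le u$ and exceeds $4N$ otherwise. For the remaining pairs of colors it is negative.

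Define $r_\tau$ by $4r_\tau^2=2+2\theta(\tau+\frac12)$. At this radius, the clusters around a corner span the complex $Z^k_\tau(T^\pm)$. Midpoints of disjoint cube edges are at least $2$ apart, and pairwise incident cube edges share a corner. So the whole Rips complex is obtained from the corner complexes by gluing them in pairs along the full simplices on the clusters. This remains true if a point is deleted. As $k\ge2$, Mayer--Vietoris shows that $H_k$ is naturally the direct sum of the $H_k$ of the corner complexes.

Each point belongs to one corner of each sign, so Lemma~\ref{lem:flag} gives (T1). After scaling by a constant, (T2) holds with $\eta=\Omega(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traps}(ii)]
Let $N=4^m-1$, and let $T$ be the complete binary tree of depth $2m$. Its leaves are the odd edges, so Lemma~\ref{lem:flag} applies to every vertex. Let $\theta=c_kN^{-4}$ for a small constant $c_k>0$.

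\emph{Even $k$.} The longest chords of a regular $(k+1)$-gon of diameter $1$ form a single cycle $v_0,\dots,v_k$, which we index modulo $k+1$. Put $\alpha_i(u)=-4Nu$ and $\beta_{i+1}(u)=4Nu$ for $0\le i<k$, and put $\alpha_k=\alpha$ and $\beta_0=\beta$. Place $p_{i,u}$ at $v_i+\theta w$, where $w\in\R^2$ is determined by
\[
\langle w,v_i-v_{i+1}\rangle=\alpha_i(u),\qquad\langle w,v_i-v_{i-1}\rangle=\beta_i(u).
\]
Then $|p_{i,u}-p_{i+1,v}|=1+\theta(\alpha_i(u)+\beta_{i+1}(v))+O(\theta^2N^4)$, with an error below $\theta/4$. All other distances are bounded by a constant less than $1$. So the Rips complex at $2r_\tau=1+\theta(\tau+\frac12)$ is $Z^k_\tau(T)$.

\emph{Odd $k=2j-1$.} We first realize $Z^1_\tau(T)$. Put the two colors on the lines $y=\pm\frac12$. Starting at abscissa $0$, arrange the points from left to right as $p_{0,0},p_{1,0},p_{0,1},p_{1,1},\dots$, with horizontal gaps $\theta(4N+b_0)$, $\theta(4N+f_1)$, $\theta(4N+b_1)$, and so on. Let $4r_\tau^2=1+\theta^2(4N+\tau+\frac12)^2$. At this radius, points of different colors are adjacent exactly when they are consecutive and the corresponding entry time is at most $\tau$. So the Rips complex is $Z^1_\tau(T)$.

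Now take $j$ copies of this set, rotated around the origin by the angles $0,\pi/j,\dots,(j-1)\pi/j$. Distances between different copies are bounded by a constant less than $1$, so the Rips complex is the join of the copies. By the K\"unneth formula, its $H_{2j-1}$ contains the tensor product of their $H_1$ as a natural summand. The module $\tau\mapsto H_1(Z^1_\tau(T))$ has a constant one-dimensional summand, because $[N]-[0]$ is nonzero at all times. So each ladder of the join has a ladder of $Z^1_\tau(T)$ as a summand.

In both cases (T1) follows. After scaling by $1/2$, (T2) holds with $\eta=\Omega(\theta^2)$.
\end{proof}

\subsection{Approximations, ties and other models}

In this subsection $m\ge2$ is fixed. Unless stated otherwise, $(F,k)$ is as in Theorem~\ref{thm:main} with $\ell=d$, and $S$ is an $(m,\eta)$-trap for $(F,k)$.

\begin{theorem}\label{thm:approx}
Let $\mu$ be regular on $U$, and put $\delta_n=(\log n/n)^{1/d}$. Each of the following holds with high probability, for suitable constants $c,C>0$.
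\begin{enumerate}
\item For every injective $\gamma\colon X_n\to\R$, every module that is $(c\delta_n,0)$-interleaved with $H_k(F(\gamma))$ has thickness at least $m$.
\item Let $\gamma$ be the restriction to $X_n$ of a fixed function that is $C^1$ and non-constant on $U$. Then $H_k(F(\gamma))$ has interleaving distance at least $c\delta_n$ from every module of thickness less than $m$.
\item If $\mu$ is uniform on $[0,1]^d$ and $\gamma$ is the restriction of a fixed convex Lipschitz function, then $H_k(\cech(\gamma))$ has interleaving distance at most $C\delta_n$ from the zero module.
\end{enumerate}
\end{theorem}

For example, for a non-constant linear function on the cube, the distance from $H_k(\cech(\gamma))$ to the interval-decomposable modules is $\Theta(\delta_n)$. Up to a constant factor, none of them is a better approximation than zero.

\begin{proof}
Apply Lemma~\ref{lem:onecopy} with $\eps=\eta^2/16$ and $\rho=c'\delta_n$, where $c'$ is so small that the factor $e^{-Cn\rho^d}$ in that lemma is at least $n^{-1/2}$. With high probability there is an isolated copy of $S$, and Proposition~\ref{prop:trap}(ii) with $\delta'=0$ gives (i).

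For (ii), first shrink $U$ so that $|\nabla\gamma-g|\le\eps|g|$ on $U$ for some vector $g\ne0$. Rotate $S$ so that the vector $e$ in~\eqref{eq:exposed} is $g/|g|$. On the copy, the value of $\gamma$ at the point corresponding to $x$ then exceeds all other values by at least $|g|\rho(\eta^2/2-2\eps)-2\rho\eps|g|=|g|\rho\eta^2/4$. So Proposition~\ref{prop:trap}(ii) applies with $\delta=\delta'=c\delta_n$.

For (iii), a union bound over a grid shows that, with high probability, every point of the cube is within $\delta=O(\delta_n)$ of $X_n$. Let $L$ be the Lipschitz constant, and let $Q_s$ be the sublevel set of the function in the cube. Then
\[
\offset_r(X_n\cap Q_s)\subseteq\offset_r(Q_s)\subseteq\offset_{r+\delta}(X_n\cap Q_{s+L\delta}).
\]
The middle set is convex or empty, so the structure maps along $(\delta,L\delta)$ vanish.
\end{proof}

\runin{Density estimation.}
Theorem~\ref{thm:main} applies directly to independent uniform values. It also applies to any Gaussian field that is independent of the sample and has non-degenerate increments and, if $\mu$ has a density, to any measurable function with null level sets. Kernel estimates may have ties, but too few to matter.

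\begin{corollary}
Let $X_n$ be a Poisson sample from a regular measure, and let $\kappa\colon\R_+\to\R_+$ be non-increasing and non-constant on $(0,\infty)$. There are $h_0,c>0$ with the following property. Suppose that the bandwidths $h=h_n\le h_0$ satisfy $nh^d\to\infty$, and let $\hat\gamma(x)=\sum_{w\in X_n}\kappa(|x-w|/h)$. Then, with high probability, each of the modules $H_k(F(\pm\hat\gamma))$ has at least $cn$ indecomposable summands of thickness at least $m$.
\end{corollary}

\begin{proof}
Choose $u>0$ such that $\kappa(t)>\kappa(t')$ whenever $t<u<t'$. Let $uh_0$ be a third of the radius of $U$. Pack $\Theta(n)$ cells for $S$, with $\rho=n^{-1/d}$ and $\eps=\eta/4$, into the concentric ball of radius $uh_0$. With high probability, $\Theta(n)$ of them succeed.

Condition on the sample inside a successful cell, and let $x\ne y$ be two of its points. For large $n$, the set $A=\{w:|w-x|<uh<|w-y|\}$ lies in $U$, misses the cell, and has volume $\Omega(h^{d-1}\rho)$. So $|X_n\cap A|$ is Poisson with mean $\nu=\Omega((nh^d)^{1-1/d})\to\infty$. Each point in $A$ adds a positive amount to $\hat\gamma(x)-\hat\gamma(y)$.

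Generate $X_n\cap A$ as an initial segment of an infinite sequence of independent points. Given this sequence and the sample outside $A$, at most one length of the segment produces a tie. A tie therefore has probability $O(\nu^{-1/2})$. By Markov's inequality, with high probability only $o(n)$ successful cells contain a tie. Apply Proposition~\ref{prop:trap} to the others.
\end{proof}

\runin{Determinantal processes.}
Let $\psi\colon\R^d\to[0,1]$ have finite positive integral, and let $X$ be the stationary determinantal process with kernel $K(x,y)=\int\psi(\xi)e^{2\pi i\langle\xi,x-y\rangle}d\xi$. We use two facts from \cite[\S1 and \S3]{Sos}. The process is mixing under translations. If the restriction $K_B$ of the operator to a ball $B$ has norm less than $1$, then the Janossy densities on $B$ are $\det(I-K_B)\det(L_B(x_i,x_j))$, where $L_B=(I-K_B)^{-1}K_B$.

\begin{corollary}
There is $c>0$ such that almost surely, for all large $t$ and every injective function $\gamma$ on $X\cap[0,t]^d$, the module $H_k(F(\gamma))$ has at least $ct^d$ indecomposable summands of thickness at least $m$.
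\end{corollary}

\begin{proof}
Let $B$ be a cell for $S$ with $\rho=1$ and $\eps=\eta/4$. The operator $K_B$ is compact, and $0\le K_B\le1$. The Fourier transform of an eigenfunction with eigenvalue $1$ would be analytic and vanish almost everywhere outside $\{\psi=1\}$, a set of finite measure. So there is no such eigenfunction, and $\|K_B\|<1$.

As $L_B\ge K_B$, we have $\det(L_B(x_i,x_j))\ge\det(K(x_i,x_j))$ almost everywhere. The right side is a Gram determinant of exponentials in $L^2(\psi)$, so it is positive for distinct points. Hence $B$ succeeds with positive probability. Apply the ergodic theorem to the translates of $B$ by $13\mathbb Z^d$, and then Proposition~\ref{prop:trap}.
\end{proof}

\runin{Multicover.}
For integers $j\ge1$, let $\Cov_{r,j}(X)$ be the set of points within distance $r$ of at least $j$ points of $X$. This bifiltration is treated in~\cite{AKS} in degree $0$ only.

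\begin{corollary}
Let $\mu$ have an $\ell$-dimensional part, and let $1\le k\le\ell-1$. With probability $1-e^{-\Omega(n)}$, the module $H_k(\Cov(X_n))$ has $\Omega(n)$ indecomposable summands of thickness at least $m$.
\end{corollary}

\begin{proof}
Let $S\subset\R^{k+1}$ be an $(m,\eta)$-trap for $(\cech,k)$, and fix $x\in S$. Give every other point of $S$ a twin at distance $\eta/8$, in the direction of $x$. Let $S'$ be an isolated $(\rho,\eta/32)$-copy of the enlarged pattern. Write $S_1$ and $S_2$ for the corresponding exact images of $\rho S$ and $\rho(S\setminus\{x\})$. With $\delta=\eta\rho/4$,
\[
\offset_{r-\delta}(S_j)\subseteq\Cov_{r,j}(S')\subseteq\offset_{r+\delta}(S_j)\qquad(j=1,2).
\]
By (T2), the ladder of $x$ is therefore a summand of a restriction of $H_k(\Cov(S'))$. For $r\ge2\rho$, every $\Cov_{r,j}(S')$ is empty or star-shaped. So $H_k(\Cov(S'))$ splits off as in Proposition~\ref{prop:trap}. Theorem~\ref{thm:copies} supplies $\Omega(n)$ such copies.
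\end{proof}

\subsection{Zero-dimensional homology}\label{sec:zero}

In degree $0$ the \v{C}ech and Rips modules agree, and Theorem~\ref{thm:main} fails on every point set. The following observation is in the spirit of the criteria in~\cite{CKMW,AK}.

\begin{proposition}
Every finite $X\subset\R^d$ carries an injective $\gamma$ such that $H_0(F(\gamma))$ is interval decomposable.
\end{proposition}

\begin{proof}
Fix a minimum spanning tree. As in Prim's algorithm, list the points so that each $x_i$, $i\ge2$, is joined to an earlier point $x_i'$ by a tree edge. Put $\gamma(x_i)=i$. Two points at distance at most $2r$ are joined by a tree path whose edges have length at most $2r$, and this path stays in every sublevel set that contains both points. So only tree edges matter for $H_0$. In the basis $x_1$, $x_i-x_i'$, the module is the direct sum of the intervals $\R_+\times[1,\infty)$ and $[0,|x_i-x_i'|/2)\times[i,\infty)$.
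\end{proof}

A function fixed in advance is unlikely to achieve this, however irregular it is. The four-point obstruction below is the one from~\cite{AKS}. What we add is that it cannot be avoided.

\begin{theorem}
Let $\mu$ be regular. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$ and every measurable $\gamma\colon\R^d\to\R$ with Lebesgue-null level sets, $H_0(F(\gamma|_{X_n}))$ is interval decomposable with probability at most $e^{-cn}$.
\end{theorem}

\begin{proof}
Let $Y$ be the vertex set of a regular $1000$-gon of diameter $1$. Choose $\eps$ so small that moving the points by $\eps$ preserves all strict inequalities between distances. We claim that, for every injective $\gamma$ on a $(\rho,\eps)$-copy of $Y$, some four points are \emph{bad}: their own degree-$0$ module has thickness at least $2$ on the range $r\le2\rho$.

Cut the polygon into ten arcs of $100$ vertices. One arc contains three of the last $21$ points. So we can label the vertices cyclically such that $C=0$ and $D=h$ are among the last $21$, with $2\le h\le99$ and $\gamma(C)<\gamma(D)$. For some $a\in\{100,\dots,199\}$, neither $A=h+a$ nor $B=-a-1$ is among the last $21$. Counted in steps along the polygon, $CD$ and $DA$ have length at most $a$, the pair $CB$ has length $a+1$, and the other three pairs are longer.

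At the parameter $(0,\gamma(C))$, the module of these four points has the basis $A,B,C$. The line $\langle C-B\rangle$ is the kernel of a map within the row $\gamma(C)$, and $\langle C-A\rangle$ is the kernel of a map to the row $\gamma(D)$. The subspace $W=\langle A,B\rangle$ is an image. Lemma~\ref{lem:chain} proves the claim.

Pack $\Omega(n)$ cells for $Y$ into $U$, with $\rho=n^{-1/d}$. Independent uniform points in the sites of a cell almost surely have distinct values of $\gamma$. So each cell has four sites in which uniform points are bad with probability at least $1000^{-4}$. By~\eqref{eq:cell} for these four sites and the bounds on the density, the Poisson sample in the cell is exactly a bad quadruple with a probability bounded away from zero, uniformly in $\gamma$ and $n$. Hence, for either kind of sample, some cell holds an isolated bad quadruple except with probability $e^{-\Omega(n)}$. Its module is a summand on the range $r\le2\rho$, and Lemma~\ref{lem:restrict} applies.
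\end{proof}

As the constants do not depend on $\gamma$, the theorem also covers random fields that are independent of the sample and almost surely have null level sets.

\section{Conclusion}

In positive degree, the failure of interval decomposability is a property of the random point cloud alone. No ordering of the points removes it, and neither does approximating the radius below the sampling scale $(\log n/n)^{1/d}$.

We have not determined the smallest thickness that an ordering can achieve. For $H_1$ of the \v{C}ech bifiltration of a uniform sample in the square, our bound is nearly sharp at radii $r\le r_0n^{-1/2}$, with $r_0$ a small constant. In that range all components have $O(\log n)$ points with high probability~\cite[Chapter~10]{Penrose}, and a union of $j$ disks has $O(j)$ holes. The proof of Theorem~\ref{thm:main}(ii) works equally well with $\rho=r_0n^{-1/2}$. So for every injective $\gamma$, the restricted module has thickness between $\Omega(\log n/\log\log n)$ and $O(\log n)$. Whether every ordering forces thickness $n^{\Omega(1)}$ over the full range of radii remains open.

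\end{document}
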